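# Speed and reversal of horizontal transport for a phase-locked ball on a vibrating sawtooth table

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean horizontal velocity of a ball bouncing on a sinusoidally vibrating sawtooth table, when the teeth are fine and shallow and the vertical motion is locked to the vibration. The result is proved for the deterministic equations of motion. Near a stable periodic bouncing state, the velocity is an explicit function of the table shape and the impact speeds, with no fitted parameter. The ball moves in the direction that the gentler slopes face if the impact speeds are comparable, and in the opposite direction if they are sufficiently unequal. The reversed transport occurs for every coefficient of restitution between 0 and 1, and both directions can coexist at the same parameters.

## I. Introduction

Vertical vibration can drive grains horizontally when the base is asymmetric. A granular layer on a sawtooth base drifts, and its direction depends on the frequency and the tooth geometry [1,2]. The elementary version of this system is a single ball. On a flat table, its motion already includes phase locking, chaos and sticking [3,4]. On a corrugated table, phase locking strongly affects horizontal diffusion [5], and periodic motions in both directions have been found [6]. Bae *et al.* [7] simulated a stochastic single-ball ratchet. They observed reversed transport only for sufficiently rough teeth and strong dissipation.

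The closest work is that of Okishio, Ito and Kitahata [8]. Their simulations showed transport in the direction that the gentler slopes face. To explain it, they assumed (i) high bounces, (ii) uniformly distributed landing positions, and (iii) a constant vertical speed, whose value was taken from the simulations. With a Gaussian closure, they then estimated the mean horizontal velocity (MHV) to first order in the asymmetry. They saw no reversal, but suggested that it might appear where sticking is frequent.

Here we derive MHV from the original equations in the phase-locked regime. Assumption (ii) is proved in the limit of fine teeth, while assumptions (i) and (iii) and the closure are not needed. The formula holds for every asymmetry and gives a criterion for the direction. We then construct bouncing states that realize both directions.

The collision probabilities and the use of the first two moment balances come from Ref. [8]. Markov models of reflection from a microstructure, and their weak-scattering limits, were developed by Feres and co-workers [9,10]; see Ref. [11] for the fine-scale limit of a single reflection. We need the joint law of many successive reflections, which we obtain from a theorem of Ax [12].

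## II. Model

We use the model of Ref. [8], in units where gravity and the vibration period equal one. The table surface is $z=f(t)+g(x)$, with

$$f(t)=\alpha\sin 2\pi t,\qquad \alpha>0 .$$

The sawtooth $g$ has period $L$. It rises from $0$ to $AL$ on $[0,\beta L]$ and returns to $0$ on $[\beta L,L]$, where $0<\beta<1$. The two slopes and their fractions of a period are

$$\gamma_+=\frac{A}{\beta},\quad \gamma_-=-\frac{A}{1-\beta},\qquad w_+=\beta,\quad w_-=1-\beta .$$

For $\beta<1/2$, the gentler slopes face the positive direction.

The $n$-th collision occurs at time $t_n$ and position $x_n$, and the velocity just after it is $(u_n,v_n)$. The flights are parabolic. The vertical impact speed relative to the table is

$$y_n=\dot f(t_n)-v_{n-1}+(t_n-t_{n-1}).$$

With tangential restitution $1$ and normal restitution $r\in(0,1)$, a collision on a slope $\gamma$ gives

$$J_n=\frac{(1+r)(y_n+\gamma u_{n-1})}{1+\gamma^2},\qquad u_n=u_{n-1}-\gamma J_n,\qquad v_n=\dot f(t_n)-y_n+J_n . \tag{1}$$

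The ball starts in flight from $\xi=(t_0,x_0,z_0,u_0,v_0)$. MHV over $N$ collisions is

$$\bar u_N=\frac{x_N-x_0}{t_N-t_0}.$$

Phase locking is defined through the flat table, $A=0$. Call a collision state $(t,y)$, $y>0$, *regular* if the following flight first meets the table again with positive impact speed. The collision map $F:(t_n,y_n)\mapsto(t_{n+1},y_{n+1})$ is analytic near regular states.

A *locked region* is a sequence of nonempty compact sets $K_n$ of regular states such that, for some positive integers $p$ and $k$,

$$F(K_n)\subset\operatorname{int}K_{n+1},\qquad K_{n+p}=K_n+(k,0).$$

Thus the ball makes $p$ collisions per $k$ periods, and its mean flight time is $d=k/p$. The motion inside the region may be chaotic. We write $y_{\min}$ and $y_{\max}$ for the extreme values of $y$ in the region.

A *stable orbit* is a regular flat-table orbit $(T_n,Y_n)$ with $(T_{n+p},Y_{n+p})=(T_n+k,Y_n)$, whose two multipliers lie inside the unit circle. In suitable $p$-periodic norms, $F$ contracts small balls around its points by a factor $\lambda<1$. These balls form a locked region, which we call the *neighborhood* of the orbit.

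Given a locked region, let $\Omega$ be the set of $\xi$ such that $z_0>f(t_0)$, $|u_0|<1$, and the free flight first reaches the plane $z=f(t)$, in less than one period, at a state in $\operatorname{int}K_1$. We draw $\xi$ from any probability density on $\Omega$ that does not depend on $L$. This is the only randomness in the model.

## III. Results

### A. Main results

Let $\langle\cdot\rangle$ denote the average over the $p$ collisions of a stable orbit, and define

$$\chi=\frac{A(1-2\beta)}{2\beta(1-\beta)},\qquad S=\langle Y\rangle-\frac{1+r}{4}\,\langle Y^2\rangle\langle Y^{-1}\rangle . \tag{2}$$

**Theorem 1.** *Fix $\alpha$, $r$, $\beta$ and the neighborhood of a stable orbit. There are $A_0,c,C>0$ such that, for $0<A<A_0$, $A^{-2}\le N\le e^{c/A^2}$ and $\varepsilon>0$,*

$$\limsup_{L\to0}\ \mathbb P\big(|\bar u_N-\chi S|\ge\varepsilon\big)\le\frac{C}{\varepsilon}\Big(A^2+\frac{1}{A\sqrt N}\Big)+Ce^{-c/A^2}. \tag{3}$$

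*For an arbitrary locked region, the same bound holds with $|\bar u_N-\chi S|$ replaced by the distance from $\bar u_N$ to $\chi\mathcal I$, where*

$$\mathcal I=\frac{d}{1+r}\left[\,1-\frac{1+r}{4}\frac{y_{\max}}{y_{\min}},\ \ 1-\frac{1+r}{4}\frac{y_{\min}}{y_{\max}}\,\right]. \tag{4}$$

Trajectories that stick or hit a corner before completing $N$ collisions are counted in the exceptional event.

For $N\ge A^{-6}$, the theorem gives $\bar u_N=\chi S+O(A^2)$ in probability, with a leading term of order $A$. For $\beta\neq1/2$, the transport is therefore *normal* (in the direction that the gentler slopes face) if $S>0$, and *reversed* if $S<0$. By Eq. (4), it is normal in every locked region with $y_{\max}/y_{\min}<4/(1+r)$.

Both signs of $S$ occur.

**Theorem 2.**

*(a) Let $k$ be a positive integer and $W_k=k(1-r)/[2(1+r)]$. Suppose that*

$$0<(2\pi\alpha)^2-W_k^2<\Big(\frac{1+r^2}{\pi(1+r)^2}\Big)^2,\qquad 4\pi\alpha<k-\frac1\pi . \tag{5}$$

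*Then there is a stable orbit with one collision per $k$ periods, for which*

$$\chi S=\frac{(3-r)k}{8(1+r)}\,\frac{A(1-2\beta)}{\beta(1-\beta)} . \tag{6}$$

*(b) For every sufficiently small $r$, there is an amplitude $\alpha(r)$ with a stable orbit that has two collisions per period. As $r\to0$, we have $\alpha(r)\to\sqrt{1+\pi^2}/(4\pi^2)$ and $rS\to-3/16$.*

*(c) For every $r\in(0,1)$, there are arbitrarily large $\alpha$ with a stable orbit for which $S<0$. For a dense set of $r$, the amplitude can be chosen so that an orbit of type (a) also exists.*

Stable orbits and the sign of $S$ persist under small changes of $(\alpha,r)$. Hence reversal and coexistence hold on open sets of parameters.

### B. Derivation of the probabilistic model

Fix an itinerary $\sigma\in\{+,-\}^N$. The *reduced orbit* is the motion in which the $n$-th collision occurs on the plane $z=f(t)$ but obeys Eq. (1) with $\gamma=\gamma_{\sigma_n}$. It does not depend on $L$.

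Let $\hat\gamma=\max|\gamma_\pm|$. We call the reduced orbit *admissible* if each flight stays strictly above the plane until its end and, for $n\le N$,

$$\hat\gamma|u_{n-1}|<y_n,\qquad \hat\gamma|u_n|<J_n-y_n . \tag{7}$$

This is an open condition on $\xi$. The *probabilistic model* is the reduced orbit with slopes drawn successively with probabilities

$$P_\pm=w_\pm\Big(1+\gamma_\pm\frac{u_{n-1}}{y_n}\Big), \tag{8}$$

stopped if admissibility fails. We denote its law by $\hat{\mathbb P}$.

The following lemma excludes resonances between landing positions. It is proved in Appendix A.

**Lemma.** *Fix $\sigma,t_0,x_0,z_0$ and $u_0\ne0$. On an interval of $v_0$ where the reduced orbit is admissible, no nontrivial real linear combination of $x_1,\dots,x_N$ is constant.*

**Proposition.** *For fixed $A$ and $N$, and every open set $\mathcal V\subset\mathbb R$,*

$$\liminf_{L\to0}\mathbb P(\bar u_N\in\mathcal V)\ge\hat{\mathbb P}(\text{the orbit is admissible and }\bar u_N\in\mathcal V).$$

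*Proof.* Fix $\sigma$. Let $\Omega_\sigma$ be the open set of $\xi$ whose reduced orbit is admissible and has $\bar u_N\in\mathcal V$. In this proof $x_n,u_n,y_n$ refer to the reduced orbit. Error terms are uniform on compact subsets of $\Omega_\sigma$.

First, put $a_n=x_n/L \bmod 1$. Take a nonzero integer vector $(j_n)$. By the Lemma and analyticity, for almost every choice of the other initial data, the $v_0$-derivative of $\sum j_nx_n$ has only isolated zeros. A change of variables and the Riemann–Lebesgue lemma give

$$\int_{\Omega_\sigma}\psi(\xi)\,e^{2\pi i\sum j_na_n}\,d\xi\to0\qquad(L\to0)$$

for every integrable $\psi$. Thus $a=(a_1,\dots,a_N)$ becomes uniform on the torus and independent of $\xi$.

Second, suppose that the first $n-1$ true collisions follow $\sigma$ and occur at heights $Lh_j$ above the plane, where $0\le h_j\le A$. The true orbit is then the reduced orbit with the plane raised by $Lh_j$ at collision $j$. By transversality, it depends smoothly on these heights. Its times and velocities differ from the reduced ones by $O(L)$. Its next parabola, continued to the plane, arrives at

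$$\hat x_n=x_n+L\sum_{j<n}c_{nj}(\xi)h_j+O(L^2), \tag{9}$$

with continuous coefficients $c_{nj}$.

The ball can touch the table only in the layer $0\le z-f\le AL$, where each visit lasts a time $O(L)$. By Eq. (7), $z-f-g$ decreases strictly on the way in. After a collision on slope $\sigma_n$, it increases strictly on the way out. Such a visit therefore contains exactly one collision. The collision position $x$ satisfies

$$x+\frac{u_{n-1}}{y_n}\,g(x)=\hat x_n+O(L^2).$$

The left side increases with $x$ and maps $[0,\beta L]$ onto $[0,P_+L]$. Put $\omega=\hat x_n/L\bmod1$. Outside $O(L)$ neighborhoods of the endpoints, the slope is $+$ for $\omega\in(0,P_+)$ and $-$ for $\omega\in(P_+,1)$. Moreover,

$$h_n=H_n(\omega)+O(L),\qquad H_n(\omega)=A\min\Big\{\frac{\omega}{P_+},\frac{1-\omega}{P_-}\Big\},$$

and $H_n$ is Lipschitz on the circle.

Finally, define recursively

$$\omega_n=a_n+\sum_{j<n}c_{nj}H_j(\omega_j)\mod1 .$$

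The map $a\mapsto(\omega_n)$ is a triangular shift, so it preserves the uniform measure. Let $\mathcal U$ be the open set of $(\xi,a)$ for which every $\omega_n$ lies in the open interval assigned to $\sigma_n$. Its limiting measure is the $\hat{\mathbb P}$-probability of having itinerary $\sigma$ and $\xi\in\Omega_\sigma$.

On any compact subset of $\mathcal U$ and for small $L$, induction with Eq. (9) gives $\hat x_n/L=\omega_n+O(L)$ modulo one. Hence the true orbit follows $\sigma$, and its MHV differs from the reduced one by $O(L)$. We exhaust $\mathcal U$ by relatively compact open sets, apply the weak convergence above, and sum over the finitely many itineraries. ∎

### C. Derivation of MHV

By the Proposition, it suffices to prove Theorem 1 for the probabilistic model. Constants below depend only on $\alpha,r,\beta$ and the locked region. We write $\mathbb E_n$ for expectation conditioned on $\xi$ and the first $n-1$ slopes. These data determine $t_n$, $u=u_{n-1}$ and $y=y_n$.

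**Confinement.** Let $\tau$ be the first $n$ with $A|u_n|>\delta$, where $\delta>0$ is a small constant. The relative launch speed is $J_n-y_n=ry_n+e_n$, with

$$e_n=(1+r)\frac{\gamma u-\gamma^2y}{1+\gamma^2}=O(A|u|+A^2). \tag{10}$$

Recall that $F(K_n)\subset\operatorname{int}K_{n+1}$. For small $\delta$ and $A_0$, compactness and induction show that, for all $n\le\tau$, the state $(t_n,y_n)$ lies in $K_n$ and the step is admissible. In addition, $|u_n-u_{n-1}|\le CA$.

**Moment balances.** Define $m_j=\sum_\pm w_\pm\gamma_\pm^j/(1+\gamma_\pm^2)$. Since $\sum w_\pm\gamma_\pm=0$, we have $m_1=-m_3$. Also,

$$m_2=\frac{A^2}{\beta(1-\beta)}+O(A^4),\qquad \frac{m_3}{2m_2}=\chi+O(A^3).$$

For $n\le\tau$, Eqs. (1) and (8) give the exact identity

$$\mathbb E_n(u_n-u)=-\frac{1+r}{y}\sum_\pm\frac{w_\pm\gamma_\pm(y+\gamma_\pm u)^2}{1+\gamma_\pm^2}=(1+r)\Big[m_3\Big(y-\frac{u^2}{y}\Big)-2m_2u\Big]. \tag{11}$$

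Similarly, $\mathbb E_n(u_n-u)^2=(1+r)^2m_2y^2+O(A^3(1+|u|))$. Hence

$$\mathbb E_n(u_n^2-u^2)=(1+r)m_2\big[(1+r)y^2-4u^2\big]+O\big(A^3(1+|u|^3)\big). \tag{12}$$

**Lifetime of the locked state.** For small $\delta$, the right side of Eq. (12) is at most $A^2(C-c_1u^2)$, with $c_1>0$. We also have $|u_n^2-u^2|\le CA(1+|u|)\le C'$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain, for a small constant $\kappa>0$,

$$\mathbb E_ne^{\kappa u_n^2}\le e^{\kappa u^2}\big[1+\kappa A^2(C-c_1u^2/2)\big]\le(1-\kappa A^2)e^{\kappa u^2}+C''\kappa A^2 .$$

Iteration yields

$$\mathbb E\big[e^{\kappa u_n^2};\,n\le\tau\big]\le C\qquad\text{for all }n. \tag{13}$$

In particular, $\hat{\mathbb P}(\tau=n)\le Ce^{-\kappa\delta^2/A^2}$. With $c=\kappa\delta^2/2$ and $N\le e^{c/A^2}$, it follows that

$$\hat{\mathbb P}(\tau<N)\le Ce^{-c/A^2}. \tag{14}$$

**Averages over collisions.** Let $[\,\cdot\,]$ denote the average over $1\le n\le N$. Write $\mathcal O(\eta)$ for a random variable $X$ with $\mathbb E[|X|;\tau\ge N]\le C\eta$. Put $R=1/(A\sqrt N)\le1$.

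We sum Eqs. (11) and (12) up to $\min(N,\tau)$. By Eq. (13), the telescoped terms are $\mathcal O(1)$. The sums of the increments minus their conditional means are martingales with $L^2$ norm at most $CA\sqrt N$. Dividing by $Nm_2$ gives

$$[u]=\chi\big[y-u^2/y\big]+\mathcal O(A^3+R),\qquad [u^2]=\frac{1+r}{4}[y^2]+\mathcal O(A+R). \tag{15}$$

To pass to a time average, write $t_n=nd+b_n$. Locking makes $b_n$ bounded. Summation by parts gives

$$x_N-x_0=Nd\,[u]+u_Nb_N-u_0b_0-\sum_{n=1}^Nb_n(u_n-u_{n-1}).$$

The value of $b_n$ is determined before the $n$-th slope is drawn. By Eqs. (11) and (13), the last sum is therefore $\mathcal O(NA^2+A\sqrt N)$. Since $t_N-t_0=Nd+O(1)$ and $N\ge A^{-2}$, we find

$$\bar u_N=\chi\big[y-u^2/y\big]+\mathcal O(A^2+R). \tag{16}$$

**Arbitrary locked region.** Summing $v_n-v_{n-1}=J_n-(t_n-t_{n-1})$ and using Eq. (10) gives $[y]=d/(1+r)+\mathcal O(A)$. We also have

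$$\frac{[u^2]}{y_{\max}}\le[u^2/y]\le\frac{[u^2]}{y_{\min}},\qquad y_{\min}[y]\le[y^2]\le y_{\max}[y].$$

Together with Eq. (15), these place $[y-u^2/y]$ within $\mathcal O(A+R)$ of $\mathcal I$.

**Neighborhood of a stable orbit.** Contraction and Eq. (10) give

$$|y_n-Y_n|\le C\lambda^n+CA\sum_{j<n}\lambda^{n-j}(1+|u_{j-1}|).$$

By Eq. (13) and the Cauchy–Schwarz inequality, we may replace $y_n$ by $Y_n$ in $[y]$, $[y^2]$ and $[u^2/y]$, with error $\mathcal O(A)$.

The sequence $Y_n^{-1}-\langle Y^{-1}\rangle$ has bounded partial sums, and $u_n^2-u_{n-1}^2=\mathcal O(A)$. Another summation by parts therefore gives

$$[u^2/y]=\langle Y^{-1}\rangle[u^2]+\mathcal O(A).$$

With Eq. (15), this shows that $[y-u^2/y]=S+\mathcal O(A+R)$.

In both cases, Eq. (16), Markov's inequality and Eq. (14) complete the proof of Theorem 1. ∎

### D. Reversal of MHV

We now prove Theorem 2, which concerns only the flat table. The relative height $\zeta=z-f$ obeys $\ddot\zeta=-G(t)$, where $G=1+\ddot f$.

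A perturbation $(\delta\zeta,\delta\dot\zeta)$ delays collision $n$ by $\delta\zeta/Y_n$. Across the collision it becomes $(-r\,\delta\zeta,\ Q_n\delta\zeta-r\,\delta\dot\zeta)$, where $Q_n=(1+r)G(T_n)/Y_n$. Including the following flight, of duration $D_n$, we obtain the matrix

$$B_n=\begin{pmatrix}Q_nD_n-r&-rD_n\\ Q_n&-r\end{pmatrix},\qquad\det B_n=r^2 . \tag{17}$$

A regular periodic orbit is thus stable exactly when $|\operatorname{tr}(B_p\cdots B_1)|<1+r^{2p}$.

**(a) One collision per cycle.** These are the classical orbits [3,4], with $\dot f(T_n)=W_k$ and $Y=k/(1+r)$. Their trace is $1+r^2+(1+r)^2\ddot f(T_n)$. On the branch $\ddot f(T_n)<0$, stability is the first condition in Eq. (5).

At a time $s\le k/2$ from either end of a flight, the ball is $s(k-s)/2$ above the impact height. The table has moved by at most $2\pi\alpha\min(s,1/\pi)$. The second condition in Eq. (5) therefore ensures regularity. Substituting $Y$ into Eq. (2) gives Eq. (6).

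**(b) Two collisions per period.** Put $r=\eta^2$, and prescribe the flight durations

$$D_1=\sqrt2\,\eta/\pi,\qquad D_2=1-D_1 .$$

The unknowns are $W=\dot f(T_1)$ and $\Gamma=G(T_1)/\eta$, which determine the amplitude and the phase. Note that $\dot G(T_1)=-4\pi^2W$.

Join the collision points by parabolas. Taylor expansion gives their relative launch speeds $\Lambda_n$ and the impact speeds:

$$\frac{\Lambda_1}{\eta^2}=\frac{\Gamma}{\sqrt2\pi}-\frac{4W}{3}+O(\eta),\qquad \frac{Y_2}{\eta^2}=\frac{\Gamma}{\sqrt2\pi}-\frac{8W}{3}+O(\eta),$$

$$\Lambda_2=\tfrac12-W+O(\eta),\qquad Y_1=\tfrac12+W+O(\eta).$$

The remainders are smooth in $(\eta,W,\Gamma)$. The collision laws read $\Lambda_1/\eta^2=Y_1$ and $\Lambda_2=\eta^2Y_2$. At $\eta=0$ they have the nondegenerate solution $W=1/2$, $\Gamma=5\sqrt2\pi/3$. The implicit function theorem gives a solution for small $\eta$, with

$$Y_1\to1,\qquad Y_2/r\to\tfrac13,\qquad G(T_2)/\eta\to-\sqrt2\pi/3 .$$

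Since $G(T_1)>0>G(T_2)$, each flight contains exactly one of the two zeros that $G$ has in a period. On each flight, $\zeta$ vanishes at both ends and is positive near them. An interior zero would give three zeros of $\dot\zeta$ and hence two of $G$. The orbit is therefore regular.

We have $Q_1=O(\eta)$ and $Q_2=O(1/\eta)$. The trace is

$$Q_1Q_2D_1D_2-r(Q_1+Q_2)+2r^2=O(\eta),$$

so the orbit is stable. The limit of $rS$ follows from Eq. (2). The limit of $\alpha$ follows from $\dot f(T_1)\to1/2$ and $\ddot f(T_1)\to-1$.

**(c) Arbitrary restitution.** The construction is given in Appendix B.

## IV. Discussion

Equation (11) displays the mechanism. The gentler slopes are hit more often but give smaller horizontal kicks. These two effects cancel at first order in $A$, leaving the cubic term $m_3y$, which drives normal transport. The term $-2m_2u$ acts as friction. The term $-m_3u^2/y$ arises from oblique incidence and opposes normal transport.

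The mean of $u^2$ is set by the fast collisions, through $\langle Y^2\rangle$. The opposing term is largest at the slow collisions, through $\langle Y^{-1}\rangle$. Reversal therefore requires a mixture of both.

For small $A$, the first-order formula of Ref. [8] reduces to $-(3-r)vA(\beta-\tfrac12)$, where $v$ is their constant speed. Equation (6) agrees with this near $\beta=1/2$ once $v$ is replaced by the relative impact speed. It also supplies the full dependence on $\beta$.

Since $\langle Y^2\rangle\langle Y^{-1}\rangle\ge\langle Y\rangle$, we have

$$S\le\frac{3-r}{4}\langle Y\rangle,$$

with equality only if all impact speeds coincide. Among stable orbits with a given mean impact speed, a constant speed thus gives the largest normal transport. Assumption (iii) removes precisely the variation that causes reversal.

In Theorem 2(b), the second collision is the beginning of a chattering sequence from which the ball just escapes. This supports the suggestion of Ref. [8] that reversal is associated with sticking. Theorem 2(c) shows that, in the deterministic model, reversal needs neither the rough teeth nor the strong dissipation found necessary in the model of Ref. [7]. It also shows that the parameters alone need not determine the direction.

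The results have the following limitations.

- The limit $L\to0$ is taken at fixed $A$ and $N$, and we give no rate of convergence.
- The number of collisions is finite, although it may be exponentially large in $A^{-2}$.
- We give no lower bound on the widths of the parameter windows or basins in Theorem 2(c).
- The theorems do not cover unlocked motion with intermittent sticking. In particular, they do not describe the simulations of Ref. [8] at $\alpha=1$, $r=0.8$ quantitatively.

## V. Conclusion

For fine, shallow teeth and phase-locked vertical motion, MHV can be derived from the deterministic collision law. Near a stable orbit it equals $\chi S$ to leading order, where $\chi$ depends only on the table shape and $S$ only on the flat-table motion. For an asymmetric table, the transport is reversed when

$$(1+r)\langle Y^2\rangle\langle Y^{-1}\rangle>4\langle Y\rangle,$$

and normal when the opposite strict inequality holds. Both cases occur for every $r\in(0,1)$. The corresponding problem for unlocked motion remains open.

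## Appendix A: Proof of the Lemma

We use the one-variable case of Ax's theorem [12]. *If analytic germs $\varphi_1,\dots,\varphi_n$ are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(\varphi_1,\dots,\varphi_n,e^{\varphi_1},\dots,e^{\varphi_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.*

Regard all quantities as germs in $v_0$. Let $\mathbb F_n$ be the algebraic closure of $\mathbb C(v_0,t_1,\dots,t_n)$, and put $E_n=e^{2\pi it_n}$. For $n\ge1$, the collision height satisfies

$$z_n=\frac{\alpha}{2i}\big(E_n-E_n^{-1}\big)=z_{n-1}+v_{n-1}(t_n-t_{n-1})-\tfrac12(t_n-t_{n-1})^2 . \tag{A1}$$

Also, $\dot f(t_n)=\pi\alpha(E_n+E_n^{-1})$. By induction, $z_n,E_n,u_n,v_n,x_n\in\mathbb F_n$.

We show by induction that $t_1,\dots,t_n$ are linearly independent over $\mathbb Q$ modulo constants. Ax's theorem then makes $v_0,t_1,\dots,t_n$ algebraically independent, so that $t_n\notin\mathbb F_{n-1}$. The case $n=1$ holds because $\partial t_1/\partial v_0=(t_1-t_0)/y_1>0$.

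Assume the statement for $n$. Then $Z=t_n-t_{n-1}-v_{n-1}$ is transcendental over $\mathbb F_{n-1}$. We embed $\mathbb F_n$ in the field of Puiseux series in $1/Z$ over $\mathbb F_{n-1}$. Equation (A1) gives

$$z_n=-\tfrac12Z^2+z_{n-1}+\tfrac12v_{n-1}^2 .$$

Hence, for a sign $s=\pm1$,

$$E_n^{\,s}=-\frac{is}{\alpha}Z^2\big(1+O(Z^{-2})\big),\qquad\dot f(t_n)=-\pi isZ^2+O(1).$$

Put $\gamma=\gamma_{\sigma_n}$ and $\rho=(1+r)/(1+\gamma^2)$. Since $y_n=\dot f(t_n)+Z$, Eq. (1) gives

$$v_n=-\pi is\rho Z^2+(\rho-1)Z+O(1),\qquad u_n=\pi is\gamma\rho Z^2+O(Z). \tag{A2}$$

In particular, $u_n\ne0$ and $t_n+v_n$ is not constant. Both facts also hold for $n=0$.

Suppose that the statement fails for $n+1$. Then $t_{n+1}=qt_n+b$, where $q\in\mathbb Q$ and $b$ is a rational combination of $t_1,\dots,t_{n-1}$ plus a real constant. Both $b$ and $E=e^{2\pi ib}$ belong to $\mathbb F_{n-1}$. We compare the two expressions in Eq. (A1) for $z_{n+1}$.

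*Case $q=1$.* Here $t_{n+1}-t_n=b$ and $E_{n+1}=EE_n$. The coefficients of $Z^2$ give

$$e^{2\pi isb}=1+2\pi is\rho b .$$

For real $v_0$, the quantity $b$ is real. Taking absolute values gives $b=0$, which contradicts $t_{n+1}>t_n$.

*Case $q\ne1$.* Here

$$t_{n+1}-t_n=(q-1)Z+b',\qquad b'=(q-1)(t_{n-1}+v_{n-1})+b .$$

By Eq. (A2), the parabolic expression for $z_{n+1}$ is

$$-\pi is\rho(q-1)Z^3+(-\pi is\rho\,b'+c_2)Z^2+O(Z),$$

with $c_2\in\mathbb C$. On the other hand,

$$E_{n+1}=c_3E\,Z^{2sq}\big(1+O(Z^{-2})\big),\qquad c_3\in\mathbb C\setminus\{0\}.$$

Comparing degrees forces $|q|=3/2$. The coefficients of $Z^3$ then show that $E$, and hence $b$, is constant. The exponential expression has no $Z^2$ term, so $b'$ is constant as well. Thus $t_{n-1}+v_{n-1}$ is constant, a contradiction.

This completes the induction. Finally,

$$x_{n+1}=x_n+u_n(t_{n+1}-t_n),$$

where $x_n,u_n,t_n\in\mathbb F_n$, $u_n\neq0$ and $t_{n+1}\notin\mathbb F_n$. Therefore $x_{n+1}\notin\mathbb F_n$, and the last nonzero term of a linear combination cannot cancel against the earlier ones. ∎

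## Appendix B: Proof of Theorem 2(c)

We choose a cycle of launch speeds and realize it at large amplitude, in the spirit of the anti-integrable limit [13]. One collision phase is then adjusted to make the orbit stable.

**The cycle.** Fix $r_0\in(0,1)$ and put $\nu_*=(1+r_0)/(1-r_0)$. Choose $\nu_0\in(1,\nu_*)$ and set $\nu_1=r_0\nu_0+1+r_0$, so that $\nu_0<\nu_1<\nu_*$.

Continue the sequence by descending in small steps to $\nu_0/8$ and staying there for $m$ terms. Then ascend in small steps to $\nu_0$ and stay there for $m$ terms. This gives a cycle with $\nu_p=\nu_0$. Define

$$\mu_n=\frac{\nu_n-r_0\nu_{n-1}}{1+r_0}.$$

Then $\mu_1=1$, and for $2\le n\le p$ the number $\mu_n$ is close to $\nu_n/\nu_*$. With sufficiently small steps,

$$0<\mu_n<1\quad(2\le n\le p),\qquad \mu_n^2<\pi\min(\nu_{n-1},\nu_n)\quad(1\le n\le p). \tag{B1}$$

For the values $Y_n=\nu_{n-1}+\nu_n$, the ratio $\langle Y^2\rangle\langle Y^{-1}\rangle/\langle Y\rangle$ tends to $(8+\tfrac18)/2>4$ as $m\to\infty$. Fix $m$ so that it exceeds $4$.

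**Existence.** Let $M$ be large. Write $2\pi\alpha=Ms$, denote the collision phases by $\theta_n$, and prescribe

$$D_n=\lfloor2M\nu_n\rfloor+\frac{\theta_{n+1}-\theta_n}{2\pi},$$

with indices taken modulo $p$. Flight $n$ has launch and landing speeds

$$\frac{D_n}{2}\pm\frac{\alpha(\sin\theta_{n+1}-\sin\theta_n)}{D_n}=M\nu_n+O(1).$$

The collision laws become

$$(1+r)\,s\cos\theta_n=\nu_n-r\nu_{n-1}+O(1/M), \tag{B2}$$

where the remainder is small in $C^1$.

At $M=\infty$, $r=r_0$ and $\theta_1=0$, a solution is $s=1$ and $\theta_n=\arccos\mu_n$. The Jacobian in $(s,\theta_2,\dots,\theta_p)$ is triangular and nonsingular. For large $M$, there is therefore a solution depending continuously on $(\theta_1,r)$ in a fixed small rectangle

$$|\theta_1|\le\delta_1,\qquad|r-r_0|\le\delta_2 .$$

Its impact speeds are $Y_n=M(\nu_{n-1}+\nu_n)/(1+r)+O(1)$. By the choice of the cycle, $S<0$.

**Regularity.** Use the coordinates $(\theta,z/\alpha)$, with $\theta=2\pi t$, and first take the center of the rectangle. Near collision $n$, the two flights converge in $C^1$ to half-lines with slopes $-\nu_{n-1}$ and $\nu_n$. They leave the sine curve transversally, because $-\nu_{n-1}<\mu_n<\nu_n$.

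By concavity, the half-lines lie above the curve on $[0,\pi]$. On the adjacent half-periods they are positive while the curve is nonpositive. Further away, their height is at least

$$\sin\theta_n+\pi\min(\nu_{n-1},\nu_n)>1,$$

by Eq. (B1) and $\sin\theta_n\ge1-\mu_n^2$. These properties persist for a small rectangle and large $M$. The middle part of each parabola stays above height $1$ by concavity. Hence the orbit is regular.

**Stability.** By Eq. (17),

$$\frac{\operatorname{tr}(B_p\cdots B_1)}{D_1\cdots D_p}=\prod_{n=1}^{p}\left(-\frac{2\pi(1+r)^2s\sin\theta_n}{\nu_{n-1}+\nu_n}\right)+O(1/M).$$

For $n\ge2$, $\sin\theta_n$ is bounded away from zero. The trace therefore has opposite signs on the sides $\theta_1=\pm\delta_1$. At $r=r_0$, it vanishes for some $\theta_1$, and the corresponding orbit is stable. Since $\alpha\to\infty$ as $M\to\infty$, this proves the first assertion.

**Coexistence.** Take $k=\lfloor2M\nu_*\rfloor$, and define $V_k(r)>0$ by

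$$V_k^2=W_k^2+\Big(\frac{1+r^2}{2\pi(1+r)^2}\Big)^2 .$$

For large $M$ and $r$ near $r_0$, the choice $2\pi\alpha=V_k$ satisfies both conditions in Eq. (5). By Eq. (B2), our family of orbits has

$$\frac{2\pi\alpha}{V_k}\longrightarrow\frac{1}{\nu_*\cos\theta_1}\Big(\nu_0+\frac{\nu_1-\nu_0}{1-r}\Big)\qquad(M\to\infty).$$

This limit equals $1$ at the center of the rectangle and increases strictly with $r$. Choose $\delta_1$ small compared with $\delta_2$. Then, for large $M$, the function $2\pi\alpha-V_k$ has opposite signs on the sides $r=r_0\pm\delta_2$.

By the Poincaré–Miranda theorem, two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite sides. Thus the trace and $2\pi\alpha-V_k$ vanish together at some point. There, the reversed orbit and the orbit of type (a) are both stable. Since $r_0$ is arbitrary and $\delta_2$ may be arbitrarily small, such values of $r$ are dense. ∎

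## References

1. I. Derényi, P. Tegzes, and T. Vicsek, Chaos **8**, 657 (1998).
2. Z. Farkas, P. Tegzes, A. Vukics, and T. Vicsek, Phys. Rev. E **60**, 7022 (1999).
3. P. J. Holmes, J. Sound Vib. **84**, 173 (1982).
4. J. M. Luck and A. Mehta, Phys. Rev. E **48**, 3988 (1993).
5. L. Mátyás and R. Klages, "Irregular diffusion in the bouncing ball billiard," arXiv:nlin/0211023.
6. A. Halev and D. M. Harris, Chaos **28**, 096103 (2018).
7. A. J. Bae, W. A. M. Morgado, J. J. P. Veerman, and G. L. Vasconcelos, Physica A **342**, 22 (2004).
8. Y. Okishio, H. Ito, and H. Kitahata, "Horizontal transport in the bouncing ball system with a sawtooth-shaped table," arXiv:2201.06873.
9. R. Feres and G. Yablonsky, Chem. Eng. Sci. **59**, 1541 (2004).
10. R. Feres, J. Ng, and H.-K. Zhang, "Multiple scattering in random mechanical systems and diffusion approximation," arXiv:1208.3776.
11. P. Rudzis, "Rough collisions," arXiv:2203.09102.
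12. J. Ax, "On Schanuel's conjectures," Ann. Math. **93**, 252 (1971).
13. S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
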